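\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\lu}{\mathsf{u}}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\lp}{\mathsf{p}}

\begin{document}

\title[Clustered permutations with arbitrary forbidden patterns]
{The enumeration of clustered permutations with arbitrary forbidden patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denoncourt and Jones enumerated the maximally clustered permutations that
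heap-avoid certain connected fully commutative patterns. We remove the
restrictions on the patterns and enlarge the ambient class. Every set of
permutations obtained by forbidding $[3421]$, $[4312]$ and finitely many other
1-line or heap patterns has its generating function in $\Q(x,\sqrt{1-4x})$,
and this function is rational if one of the patterns is fully commutative. The
same holds throughout an infinite hierarchy of larger classes. If either
$[3421]$ or $[4312]$ is allowed, the generating function need not be D-finite.
We also show that finitely based classes of bounded tree-width have algebraic
generating functions, and we prove a conjecture of Fulmek on permutations with
a prescribed number of $[321]$-instances.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The fully commutative \cite{Ste}, freely braided \cite{GL} and maximally
clustered \cite{Los} permutations form an increasing chain of pattern classes.
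Subclasses defined by forbidden heaps arise in Kazhdan--Lusztig theory
\cite{BW,J}. For heaps of a particular shape, Denoncourt and Jones reduced the
enumeration of these subclasses to the fully commutative case.

\begin{theorem}{\bf \cite[Theorem 2.4]{DJ}}\label{t:dj}
Suppose that every member of a finite set $H$ is connected and fully
commutative, and that its heap has internal columns, each with at least two
entries. Let $F(x)$ count by rank the fully commutative permutations that
heap-avoid $H$, and put $L=(1-x)F-1$ and $M=(1-x)^2F-1$. The freely braided
and the maximally clustered permutations that heap-avoid $H$ are counted,
respectively, by
\[ F+\frac{L^2}{1-M} \qquad\text{and}\qquad F+\frac{L^2}{1-x-M}. \]
\end{theorem}

The hypothesis on $H$ prevents a forbidden heap from reaching across a braid
cluster. The theorem does not treat general heaps or 1-line patterns, and it
leaves the nature of $F$ undetermined. The strongest later result of this kind
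that we know is due to Albert, Brignall, Ru\v{s}kuc and Vatter \cite{ABRV}: a
proper subclass of the $[321]$-avoiding permutations has a rational generating
function if it is finitely based or well-quasi-ordered. There the patterns are
arbitrary, but no braids are allowed.

Our main result, Theorem~\ref{t:main}, allows braids together with arbitrary
finite sets of 1-line and heap patterns. It shows that the generating function
is always a rational function of $x$ and the Catalan series, and that it is
rational once a fully commutative pattern is forbidden. In place of the closed
formula of Theorem~\ref{t:dj} we obtain an algorithm. The result applies to
the \emph{$k$-clustered} permutations defined below, for every $k$. The case
$k=0$ contains the finitely based part of \cite{ABRV}. The case $k=4$ contains
all permutations avoiding $[3421]$ and $[4312]$, a class enumerated up to
symmetry in \cite{Ca}, and hence all maximally clustered permutations.
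Theorem~\ref{t:sharp} shows that neither of these two patterns can be dropped.

The rest of this section translates heap containment into 1-line notation.
Section~\ref{s:width} proves that definable sets of permutations have algebraic
generating functions when their tree-width is bounded, and rational ones when
their path-width is bounded. Section~\ref{s:enum} reduces the main theorem to
this result. In Section~\ref{s:columns} we prove Fulmek's conjecture \cite{Fu},
and we show that the classes in Theorem~\ref{t:dj}, for any finite $H$, have
rational generating functions exactly when $H$ contains a fully commutative
element. Section~\ref{s:sharp} treats sharpness.

\subsection{Background}

We write $w=[w_1\dots w_n]\in S_n$ and $|w|=n$, and we name the entries of $w$
by their values. For a set $X$ of entries, $w|_X$ is the pattern that they
form. The generating function of a set $\K$ is $\sum_{w\in\K}x^{|w|}$, so our
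indexing is by size and not by rank. The Catalan series is
\[ C=C(x)=\frac{1-\sqrt{1-4x}}{2x}=\frac{1}{1-xC}. \]

Write $e\prec f$ if $e<f$ and $e$ lies to the left of $f$. Two distinct entries
are incomparable in this order exactly when they form an inversion. For sets of
entries, $X\prec Y$ means that $e\prec f$ for all $e\in X$ and $f\in Y$; the
pattern of $X\cup Y$ is then the direct sum $w|_X\oplus w|_Y$. A set $X$ is
\emph{convex} if $e\prec g\prec f$ with $e,f\in X$ implies $g\in X$.

An entry is a \emph{middle entry} if it has a larger entry on its left and a
smaller entry on its right. By \cite{BJS}, the fully commutative permutations
are those avoiding $[321]$, that is, those without middle entries. They are
counted by $C$. The maximally clustered permutations are those avoiding
$[3421]$, $[4312]$ and $[4321]$, and the freely braided permutations also avoid
$[4231]$ \cite{GL,Los}.

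For $0\le i\le n$, let $A_i$ be the set of entries greater than $i$ in the
first $i$ positions, and let $B_i$ be the set of entries at most $i$ in the
other positions. We call $d_i=|A_i|=|B_i|$ the \emph{depth} of column $i$.
Every member of $A_i$ forms an inversion with every member of $B_i$.

\subsection{Heaps}

In \cite{DJ}, $w$ \emph{heap-contains} $h\in S_r$ if a translate of some heap
of $h$ is a convex labeled subposet of some heap of $w$. A subset of a poset is
convex exactly when it is consecutive in some linear extension. So $w\in S_n$
heap-contains $h$ exactly when
\begin{equation}\label{e:factor}
w=u\,h'\,v \quad\text{with}\quad l(w)=l(u)+l(h')+l(v),
\end{equation}
where $l$ is Coxeter length and $h'$ is the image of $h$ under
$s_j\mapsto s_{i+j}$ for some $0\le i\le n-r$. This relation is transitive.
Following \cite{DJ}, let $S^P(H)$ be the set of permutations that avoid the
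1-line patterns in $P$ and heap-avoid the members of $H$, and let
$S^P=S^P(\emptyset)$.

\begin{definition}
A set of permutations has \emph{finite type} if it is defined by a finite
Boolean combination of conditions ``$w$ contains $p$'' and ``$w$ heap-contains
$h$.''
\end{definition}

In particular, $S^P(H)$ has finite type when $P$ and $H$ are finite. The next
lemma is in the spirit of the translations between reduced words and patterns
in \cite{J,Te}.

\begin{lemma}\label{l:convex}
A permutation $w$ heap-contains $h\in S_r$ if and only if it has a convex set
$Q$ of $r$ entries such that $w|_Q$ heap-contains $h$. If $h$ is not fully
commutative, then any such $Q$ contains a $[321]$-instance.
\end{lemma}
\begin{proof}
Regard inversions as pairs of values. The arrangements of $1,\dots,n$ whose
inversions are inversions of $w$ are the linear extensions of $\prec$. Thus
\eqref{e:factor} says that there are linear extensions $u$ and $uh'$, the
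second having all the inversions of the first, which differ by applying $h$ to
$r$ consecutive places. The entries in those places form a convex set $Q$.
Restricting both arrangements to $Q$ shows that $w|_Q$ heap-contains $h$.

Conversely, a convex set $Q$ is consecutive in some linear extension, and there
it may be rearranged by any linear extension of $Q$. Hence a pair of
arrangements for $w|_Q$ extends to a pair for $w$. Finally, if a reduced
expression for $h$ has a factor $s_js_{j\pm1}s_j$, then so does one for $w|_Q$.
\end{proof}

Let $\rho_{a,b}=[(b+1)\cdots(b+a)\,1\cdots b]$, whose heap is an $a\times b$
rectangle.

\begin{lemma}\label{l:rectangle}
Suppose that $w$ has two sets $A$ and $B$ of $r$ entries each, with every
member of $A$ larger than and to the left of every member of $B$. Then $w$
heap-contains every fully commutative $h\in S_r$.
\end{lemma}
\begin{proof}
Split the positions into two intervals separating $A$ from $B$, and do the same
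for the values. The shortest element of the corresponding parabolic double
coset of $w$ is a translate of $\rho_{a,b}$ with $a,b\ge r$. So $w$
heap-contains $\rho_{a,b}$. By Lemma~\ref{l:convex} and transitivity, it
heap-contains $\rho_{c,r-c}$ for all $0\le c\le r$.

Let $h$ have $c$ left-to-right maxima. Its other entries are increasing. Move
the maxima to the first $c$ positions by swapping adjacent positions, and then
raise them to the top $c$ values by swapping adjacent values. Every swap
creates an inversion, and the result is $\rho_{c,r-c}$. Hence $\rho_{c,r-c}$
heap-contains $h$.
\end{proof}

\subsection{Clustered elements}

As in the insertion encoding \cite{ALR}, a \emph{slot above $j$} is a maximal
interval of positions occupied by entries greater than $j$.

\begin{definition}
A permutation is \emph{$k$-clustered} if there are at most $k$ slots above each
of its middle entries. A set of permutations is \emph{clustered} if there is a
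$k$ for which all its members are $k$-clustered.
\end{definition}

The $k$-clustered permutations form a pattern class. It has finite type, since
a violation is witnessed by at most $2k+4$ entries. Similarly, the class $\M_r$
of permutations in which no entry is the middle of more than $r$
$[321]$-instances has finite type. Here $\M_0$ is the fully commutative class
and $\M_1$ is the maximally clustered class.

\begin{lemma}\label{l:examples}
\begin{enumerate}
\item A permutation avoiding $[3421]$ and $[4312]$ is $4$-clustered.
\item A middle entry of $w\in\M_r$ lies in at most $r+1$ inversions, and $w$ is
$(r+2)$-clustered.
\item In any permutation, there are at most $2d_j+1$ slots above $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $j$ be a middle entry. The larger entries on its left decrease, since
$[3421]$ is avoided, and the smaller entries on its right decrease, since
$[4312]$ is avoided. Suppose there are three slots on its left. An entry from
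each of the first two, an entry between the second and third, and $j$ form
$[4312]$. Suppose there are three slots on its right. Then $j$, an entry of the
first slot, and an entry from each of the next two gaps form $[3421]$.

(2) If $j$ has $a\ge1$ larger entries on its left and $b\ge1$ smaller entries
on its right, then $a+b\le ab+1\le r+1$. There are at most $a+b+1$ slots above
$j$.

(3) The positions of the entries greater than $j$ are obtained from $(j,n]$ by
removing $d_j$ positions and adding $d_j$ others.
\end{proof}

\section{Bounded width}\label{s:width}

Following \cite{AR}, let $\Gamma(w)$ be the graph on the entries of $w$ that
joins two entries when they are adjacent in position or in value. It is
connected and has maximum degree at most $4$. The \emph{cutwidth} of a graph is
the least $k$ such that, in some ordering of the vertices, at most $k$ edges
leave each initial segment. The \emph{width} of $w$ is the cutwidth of
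$\Gamma(w)$, and its \emph{tree-width} is that of $\Gamma(w)$. Since the degree
is bounded, bounded width is equivalent to bounded path-width.

We view $w$ as a set of entries with two linear orders. A property is
\emph{definable} if it can be expressed in monadic second-order logic, which
quantifies over elements and sets of elements. Sets of finite type are
definable by Lemma~\ref{l:convex}.

We use the classical theorems of B\"uchi, Doner and Thatcher--Wright
\cite{Th}. A definable set of words over a finite alphabet is recognized by a
deterministic finite automaton. A definable set of ordered rooted trees of
bounded degree, labeled from a finite alphabet, is recognized by a
deterministic bottom-up tree automaton. We also use the following theorem of
Boja\'nczyk and Pilipczuk.

\begin{theorem}{\bf \cite[Theorem 2.4]{BP}}\label{t:bp}
For every $k$ there are an integer $f$ and a monadic second-order transduction
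that sends each graph of tree-width at most $k$ to a nonempty set of rooted
tree decompositions of that graph, all of width at most $f$.
\end{theorem}

A transduction describes its output by fixed formulas with set parameters.
Transductions compose, and formulas about the output translate into formulas
about the input \cite{CE}. The graph $\Gamma(w)$, with its edges as elements,
is a transduction of $w$. So Theorem~\ref{t:bp} provides a formula
$\theta(u,v,X_1,\dots,X_s)$ with the following property; see also
\cite[Section 6.3]{Bo}. For each $w$ of tree-width at most $k$ there are a
rooted tree decomposition of width at most $f$ and sets $X_i$ such that
$\theta$ holds exactly when the highest bag containing $u$ is a weak ancestor
of the highest bag containing $v$.

To count permutations we need exactly one tree for each. We obtain it by making
a lexicographically least choice, as Braunfeld \cite{Br} does for griddings.

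\begin{lemma}\label{l:trees}
Let $\K$ be a definable set of nonempty permutations of bounded tree-width, and
let $\psi$ be a definable property of entries. There is a bijection
$w\mapsto\T(w)$ from $\K$ to a definable set of ordered rooted trees of bounded
degree with labels in a finite alphabet. The nodes of $\T(w)$ are the entries
of $w$, its edges are definable in $w$, and its labels record which entries
satisfy $\psi$.
\end{lemma}
\begin{proof}
Take the relation $\theta$ above, and order entries having the same highest bag
by value. This gives the ancestor relation of a rooted forest on the entries.
Let $S(v)$ be the set of proper ancestors of $v$ that are adjacent in
$\Gamma(w)$ to $v$ or to a descendant of $v$. Then:
\begin{enumerate}
\item[(a)] the ends of each edge of $\Gamma(w)$ are comparable in the forest;
\item[(b)] $|S(v)|\le f$ for every $v$.
\end{enumerate}
Indeed, the ends of an edge share a bag, and $S(v)\cup\{v\}$ lies in the
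highest bag containing $v$.

It is a definable property of $(X_1,\dots,X_s)$ that this construction gives a
forest satisfying (a) and (b). The order by value induces a definable
lexicographic order on such tuples. Choose the least suitable tuple. The
resulting forest is definable without parameters, and by (a) it is a tree,
since $\Gamma(w)$ is connected. The subtree of each child of $v$ sends an edge
of $\Gamma(w)$ to $S(v)\cup\{v\}$, so $v$ has at most $4(f+1)$ children. Order
them by value.

List each $S(v)$ from the root downward. If $v$ has parent $u$, then
$S(v)\subseteq S(u)\cup\{u\}$, and we let the label of $v$ record the ranks of
this subset. For each member of $S(v)$, the label also records whether it
immediately precedes or follows $v$ in position, and likewise in value.
Finally, it records whether $v$ satisfies $\psi$. This defines $\T(w)$.

The relation ``$u$ is the $i$th member of $S(v)$'' is definable in the labeled
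tree, by following ranks toward the root. By (a), so are the two successor
relations of $w$, and therefore its two orders. Thus $\T$ is injective. An
arbitrary labeled tree lies in the image exactly when this decoding produces a
member of $\K$ on its nodes, and the construction above, applied to that
permutation, returns the given ancestor relation, sibling order and labels.
These conditions are definable.
\end{proof}

\begin{theorem}\label{t:width}
Let $\K$ be a definable set of permutations, and let $\psi(w)$ be the number of
entries of $w$ having a definable property $\psi$. Put
\[ R(x,y)=\sum_{w\in\K}x^{|w|}y^{\psi(w)}. \]
If $\K$ has bounded tree-width, then $R$ is algebraic. If $\K$ has bounded
width, then $R$ is rational, with a denominator in $1+x\mathbb{Z}[x,y]$.
\end{theorem}
\begin{proof}
Discard the empty permutation. In both cases Lemma~\ref{l:trees} applies. Take
a deterministic automaton for the trees $\T(w)$, and delete the states that
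occur in no accepting run. Let $Y_q$ count the trees with state $q$ at the
root. Then
\begin{equation}\label{e:system}
Y_q=\sum x\,y^{\epsilon}\,Y_{q_1}\cdots Y_{q_d},
\end{equation}
where the sum is over the transitions to $q$, the $q_i$ are the states of the
children, and $\epsilon\in\{0,1\}$ is read from the label. This polynomial
system has identity Jacobian at $x=0$, so its solution is algebraic. The series
$R$ is the sum of $Y_q$ over the accepting states.

Now suppose that the width is at most $k$. We first show that the trees $\T(w)$
have bounded cutwidth. List the entries in an order realizing the width, so
that each edge of $\Gamma(w)$ spans an interval of the list. Each entry lies in
at most $2k$ of these intervals. We can therefore color the edges with $2k$
colors so that intervals that meet have different colors. At each entry, record
the colors of the edges starting and ending there, and the successor relations
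that they represent. This gives a word over a fixed alphabet in which $w$, and
hence $\T(w)$, is definable.

Thus a fixed deterministic automaton, with $\sigma$ states say, reads this word
with two letters marked and decides whether they are adjacent in $\T(w)$. Fix a
cut of the list. Two entries on its left whose markings give the same state at
the cut have the same tree neighbors on its right. If $\Delta$ bounds the
degree of $\T(w)$, then at most $\sigma\Delta$ entries on the right have a
neighbor on the left. So at most $\sigma\Delta^2$ tree edges cross the cut.

Complete binary trees have unbounded cutwidth, so the trees $\T(w)$ do not
contain subdivisions of arbitrarily large complete binary trees. We finish as
for nonexpansive grammars \cite{BK}. Draw an arrow $q\to q'$ when $Y_{q'}$
occurs in the equation for $Y_q$. Suppose that a term of that equation has two
factors, possibly equal, from the strongly connected component of $q$. Then
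there is a tree with two vacant leaves that has state $q$ whenever both are
replaced by trees of state $q$. Iterating this substitution and completing to
an accepted tree produces arbitrarily large subdivided binary trees, a
contradiction.

Hence the equations \eqref{e:system} for each component are linear in the
unknowns of that component, with a matrix equal to the identity at $x=0$.
Solving for the components in turn by Cramer's rule gives the result.
\end{proof}

The next lemma is a permutation analogue of a clique-width theorem of Lozin
\cite{Loz}. Its starting point is the word encoding of \cite{ABRV}.

\begin{lemma}\label{l:thin}
If $\beta$ is fully commutative, then $S^{\{[321],\beta\}}$ has bounded width.
\end{lemma}
\begin{proof}
An integer word $c_1\cdots c_n$ defines a permutation on its indices: order
them in position by $\lfloor c_i/2\rfloor$ and in value by $\lceil c_i/2\rceil$,
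breaking ties by $i$. Every $[321]$-avoiding permutation arises in this way,
from the omnibus encoding of a staircase gridding \cite[Sections 2 and 3]{ABRV}.
Subwords give patterns, and adding an even number to all letters changes
nothing. Fix a word for $\beta$ of length $\ell$ with letters in $[0,c)$, where
$c\ge2$ is even. Fix also a word for $w\in S^{\{[321],\beta\}}$.

For each integer $k$, the word for $w$ cannot have $\ell$ disjoint factors that
each contain all letters of $[kc,(k+1)c)$, since $w$ would then contain
$\beta$. Repeatedly remove the shortest prefix containing all these letters,
and split off its last letter. This divides the word into fewer than $2\ell$
factors, each missing a letter of $[kc,(k+1)c)$. Choose one such letter for
each factor. Let $X_k$ consist of the indices whose letter is less than the
letter chosen for their factor. Then $X_k$ contains all indices with letter
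below $kc$ and none with letter at least $(k+1)c$, so $X_k\subseteq X_{k+1}$.

List the sets $X_{k+1}\setminus X_k$ in order of $k$, each in order of index.
An initial segment has the form $X=X_k\cup(X_{k+1}\cap[1,i])$. The word splits
into at most $4\ell$ factors, on each of which $X$ consists of the indices with
letter less than some letter absent from that factor. Call the indices with
letter $a$ or $a+1$ a \emph{line}. Within one of these factors, a line lies
wholly inside or wholly outside $X$. Each of the two orders of $w$ is a
concatenation of lines. Only $2c+1$ lines involve a letter of $[kc,(k+2)c)$;
the earlier lines lie inside $X$ and the later ones outside. So at most
$4\ell(2c+1)+2$ edges leave $X$.
\end{proof}

\section{Enumeration}\label{s:enum}

A clustered set need not have bounded width. We will contract the parts of a
permutation that no small pattern can detect. The contracted permutations have
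bounded width, and the number of ways to undo a contraction is given by a power
of $C$.

We use a code close to those of \cite{ALR,AHPSV}. Append $n+1$ to $w\in S_n$.
For $0\le j\le n$, replace the leftmost entry greater than $j$ by $\diamond$
and delete the other entries greater than $j$. The entries to the right of
$\diamond$ form the \emph{tail} at time $j$, and their number $t_j$ is the
\emph{height}. The passage from time $j-1$ to time $j$ is one of the following
\emph{moves}, where $0\le i\le t_{j-1}$.
\begin{itemize}
\item[$D_i$:] Replace $\diamond$ by $j$, and put a new $\diamond$ after the
first $i$ entries of the tail. The height drops by $i$.
\item[$U_i$:] Insert $j$ into the tail with $i$ entries on its right. The
height rises by $1$.
\end{itemize}
Nothing is ever inserted to the left of $\diamond$. Hence every sequence of $n$
legal moves from height $0$ to height $0$ is the \emph{code} of a unique
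$w\in S_n$. Moreover,
\begin{equation}\label{e:local}
w|_{(i,j]}\text{ is determined by $t_i$ and the moves at times $i+1,\dots,j$.}
\end{equation}

The entry $j$ is a left-to-right maximum exactly when its move is some $D_i$.
It is a middle entry exactly when its move is $U_i$ with $i>0$. We call a word
in $U=U_0$ and the $D_i$ \emph{plain}. A plain word is legal as long as the
height stays nonnegative.

\begin{example}
The code of $[35241]$ is $U_0U_1D_0U_1D_3$, corresponding to
\[ \diamond,\quad {\diamond}1,\quad {\diamond}21,\quad 3{\diamond}21,\quad
3{\diamond}241,\quad 35241{\diamond}. \]
\end{example}

Call a word $D_{i_1}\cdots D_{i_a}U^b$ \emph{V-shaped}.

\begin{lemma}\label{l:contract}
There is a map, called \emph{contraction}, from plain words to V-shaped words
that fixes V-shaped words and preserves both the final and the minimum height
relative to the start. The words contracting to a given word of length $\ell$
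have generating function $(xC)^\ell$.
\end{lemma}
\begin{proof}
Call a nonempty plain word a \emph{fall} if it ends weakly below its start and
is strictly above its start at all intermediate times. Call it a \emph{rise} if
it ends one unit above its start and is strictly above its start at all later
times. A plain word is uniquely a sequence of falls followed by a sequence of
rises: cut at each weak record minimum of the height, and after the last of
these cut at the last visit to each level up to the final one. Replace each
fall of drop $i$ by $D_i$ and each rise by $U$.

A rise is $U$ followed by the code of a fully commutative permutation, so rises
are counted by $xC$. A fall of prescribed drop is a sequence of rises followed
by a uniquely determined $D_i$, so these falls are counted by $x/(1-xC)=xC$.
\end{proof}

Fix $m\ge1$. Let $\omega$ be a direct sum of all the fully commutative
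permutations of size $2m$. Let $\Omega$ be the direct sum of $\nu=3m+5$ copies
of $\omega$. An instance of $\Omega$ consists of \emph{blocks}
$X_1\prec\dots\prec X_\nu$, each with pattern $\omega$. We call
$X_3,\dots,X_{\nu-2}$ the \emph{inner} blocks.

\begin{lemma}\label{l:separate}
Let $Z$ be an instance of $\Omega$ in $w$ containing no middle entry of $w$.
\begin{enumerate}
\item If $X$ is an inner block, then $X\prec g$ for every entry $g>\max Z$, and
$g\prec X$ for every entry $g<\min Z$.
\item For every set $Q$ of at most $m$ entries, there is an inner block $X$
such that each $g\in Q$ satisfies $g\prec X$ or $X\prec g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an inversion $a_i>b_i$ in each $X_i$. Neither entry is a middle entry,
so $a_i$ is a left-to-right maximum and $b_i$ is a right-to-left minimum. Given
$g$, let $i$ be least such that $g$ is strictly left of $a_i$, with $i=\nu+1$
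if there is none. If $i\le\nu$ then $g\prec a_i$, so $g\prec X_t$ for $t>i$. If
$i\ge3$ then $g$ is right of $b_{i-2}$, so $b_{i-2}\prec g$, and $X_t\prec g$
for $t<i-2$.

Thus each $g$ rules out at most three of the $3m+1$ inner blocks, proving (2).
For (1), note that $g>\max Z$ forces $i=\nu+1$, and $g<\min Z$ forces $i\le2$.
\end{proof}

\begin{proposition}\label{p:exchange}
Suppose that $p<j<j'<q$, that $(p,q]$ contains no middle entry of $w$, and that
$w|_{(p,j]}$ and $w|_{(j',q]}$ both contain $\Omega$. Form $w'$ by replacing
the moves at times $j+1,\dots,j'$ with any nonempty legal plain word from
height $t_j$ to height $t_{j'}$. Then $w$ and $w'$ contain the same 1-line
patterns of size at most $m$, and heap-contain the same permutations of size at
most $m$.
\end{proposition}
\begin{proof}
By \eqref{e:local}, the entries at most $j$ form the same pattern in $w$ and
$w'$. The entries of $w$ greater than $j'$ form the same pattern as the
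corresponding largest entries of $w'$. Middle entries are recognized by their
moves. So the hypotheses are symmetric, and it suffices to transfer instances
from $w$ to $w'$.

Let $Q$ be a set of at most $m$ entries of $w$. Lemma~\ref{l:separate} gives
inner blocks $X\subseteq(p,j]$ and $X'\subseteq(j',q]$, with $X\prec X'$, and a
partition of $Q$ into possibly empty parts satisfying
\[ Q_1\prec X\prec Q_2\prec X'\prec Q_3. \]
As $Q_2\subseteq(p,q]$, its pattern is fully commutative, so $X$ contains a
copy $Q_2'$ of it. The sets $Q_1\cup Q_2'\subseteq[1,j]$ and
$Q_3\subseteq(j',n]$ have counterparts in $w'$. By Lemma~\ref{l:separate}(1),
we have $X\prec g$ in $w'$ for every $g>j$. Hence these counterparts form the
pattern $w|_{Q_1}\oplus w|_{Q_2}\oplus w|_{Q_3}=w|_Q$.

Now suppose that $w$ heap-contains $h$, where $|h|\le m$. If $h$ is fully
commutative, then $w'$ heap-contains $h$ by Lemma~\ref{l:rectangle}, because
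$\Omega$ contains $\rho_{m,m}$. Otherwise take $Q$ as in Lemma~\ref{l:convex}.
Since $Q$ is convex and misses $X$ and $X'$, only one of its three parts is
nonempty. This part is not $Q_2$, because $Q$ contains a $[321]$-instance. So
$Q$ lies in $[1,j]$ or in $(j',n]$. Convexity involves only the entries with
values between $\min Q$ and $\max Q$. Therefore the counterpart of $Q$ is
convex in $w'$, and $w'$ heap-contains $h$.
\end{proof}

\begin{definition}
A \emph{run} of $w$ is a maximal interval of values $(p,q]$ containing no
middle entry. Let $j\le q$ be least such that $w|_{(p,j]}$ contains $\Omega$,
and let $j'\ge p$ be greatest such that $w|_{(j',q]}$ contains $\Omega$. If
both exist and $j<j'$, then $(j,j']$ is the \emph{core} of the run. We say that
$w$ is \emph{lean} if the moves of each core form a V-shaped word.
\end{definition}

\begin{lemma}\label{l:lean}
The width of a lean $k$-clustered permutation is bounded in terms of $k$ and
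$m$.
\end{lemma}
\begin{proof}
We claim that each run $(p,q]$ is a union of at most six intervals of values
that avoid $\Omega$. If it has a core, use $(p,j-1]$, $\{j\}$, the two halves
of the V-shaped core, $\{j'+1\}$ and $(j'+1,q]$. Both halves of the core are
increasing. If it has no core but contains $\Omega$, then $j'\le j$, and we use
the parts of $(p,j-1]$, $\{j\}$, $\{j+1\}$ and $(j+1,q]$ lying in the run. This
proves the claim.

The pattern of a run therefore avoids both $[321]$ and the direct sum of six
copies of $\Omega$. By Lemma~\ref{l:thin}, its width is at most some $b$
depending only on $m$.

List the runs and middle entries by value, ordering each run internally so as
to realize the width of its pattern. If $j$ is a middle entry, at most $2k+1$
edges of $\Gamma(w)$ leave $[1,j]$, and so at most $2k+5$ leave $[1,j-1]$. In
particular, at most $2k+5$ edges leave each of $[1,p]$ and $[1,q]$ when $(p,q]$
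is a run. Consider an initial segment $[1,p]\cup X$ with $X\subseteq(p,q]$. An
edge leaving it must leave $[1,p]$, leave $[1,q]$, or be an edge of
$\Gamma(w|_{(p,q]})$ leaving $X$. So the width is at most $4k+10+b$.
\end{proof}

These results combine to give the main theorem.

\begin{theorem}\label{t:main}
Let $\K$ be a clustered set of finite type. Then there is a rational power
series $R(x,y)$ with nonnegative integer coefficients such that
\[ \sum_{w\in\K}x^{|w|}=R(x,C(x))\in\Q\bigl(x,\sqrt{1-4x}\bigr). \]
If some fully commutative permutation is avoided by every member of $\K$, then
this generating function is rational.
\end{theorem}
\begin{proof}
Let $m$ bound the sizes of the patterns defining $\K$. Suppose that we replace
the moves of a core by another plain word with the same contraction. By
Lemma~\ref{l:contract}, the new word is nonempty and legal and ends at the same
height. By \eqref{e:local}, it is again the core of its run, and the other runs
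and their cores are unchanged apart from a shift of values. By
Proposition~\ref{p:exchange}, membership in $\K$ is unaffected.

Thus contracting all cores maps $\K$ onto its lean members. The fiber over a
lean $w$ is obtained by independently replacing the word of each core with any
word that contracts to it. If $\psi(w)$ is the number of entries in cores, this
fiber has generating function $x^{|w|}C^{\psi(w)}$. So $\K$ is counted by
$R(x,C)$, where
\[ R(x,y)=\sum_{w\in\K\text{ lean}}x^{|w|}y^{\psi(w)}. \]
Lying in a core is a definable property of an entry. Being lean is also
definable: in each core, the left-to-right maxima of $w$ must be smaller than
the other entries. By Lemma~\ref{l:lean} and Theorem~\ref{t:width}, $R$ is
rational, and its denominator does not vanish at $y=C(x)$.

If every member of $\K$ avoids a fully commutative $\beta$, take $m\ge|\beta|$.
Then no member contains $\Omega$, so $R$ does not involve $y$.
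\end{proof}

\begin{corollary}\label{c:main}
Let $P$ and $H$ be any finite sets of permutations.
\begin{enumerate}
\item For each $k$, the $k$-clustered members of $S^P(H)$ have a generating
function in $\Q(x,\sqrt{1-4x})$. It is rational if $P\cup H$ contains a fully
commutative element.
\item The same conclusions hold for $S^P(H)$ itself if $P$ contains $[3421]$
and $[4312]$.
\item If $H$ contains a fully commutative element, then $S^P(H)$ has a rational
generating function, with no condition on $P$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $h\in H\cap S_r$ is fully commutative. By Lemma~\ref{l:rectangle},
the members of $S^P(H)$ avoid $\rho_{r,r}$ and have all depths less than $r$.
Each statement now follows from Lemma~\ref{l:examples} and
Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
The series $R$ can be computed from $k$ and the patterns. The width bound in
Lemma~\ref{l:lean} is explicit. By the word encoding in the proof of
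Theorem~\ref{t:width} and B\"uchi's theorem, it is decidable whether a pair
$(\theta,f)$ yields a forest satisfying (a) and (b) for every permutation of
that width. One tries pairs until one succeeds, and the remaining steps are
effective. We make no claim that this algorithm is practical.
\end{remark}

\section{Column decompositions}\label{s:columns}

Within the classes $\M_r$, cutting along columns as in \cite{DJ} gives more
precise information. Suppose that the entry in position $i$ has $a$ larger
entries on its left and $b$ smaller entries on its right. It is the middle of
$ab$ instances of $[321]$, and
\begin{equation}\label{e:ab}
w_i-i=b-a,\qquad \max(d_{i-1},d_i)\le\max(a,b).
\end{equation}
For the inequality, note that $B_{i-1}$ and $B_i$ consist of smaller entries on
its right when $w_i\ge i$, while $A_{i-1}$ and $A_i$ consist of larger entries
on its left when $w_i<i$.

We recall the Motzkin path encoding of Foata--Zeilberger and Biane
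\cite{FZ,Bi}. List $A_i$ by position and $B_i$ by value. At step $i$, nothing
changes if $w_i=i$. Otherwise the entry in position $i$ either joins the end of
$A$ or leaves $B$, and the entry of value $i$ either joins the end of $B$ or
leaves $A$. Record the case and the ranks, in their lists, of the entries that
leave. This is a bijection between permutations and labeled Motzkin paths, and
the successive levels of the path are the depths $d_i$.

An entry leaving $A$ with rank $\kappa$ has $a=\kappa-1$, an entry leaving $B$
with rank $\kappa$ has $b=\kappa-1$, and a fixed point has $a=b=d_i$. By
\eqref{e:ab}, the middle entries are therefore the fixed points at positive
depth and the entries that leave with rank greater than $1$. Call a step
\emph{ordinary} if it involves neither.

There is one ordinary up step at each depth. At positive depth there are also
one ordinary down step and two ordinary level steps, and at depth $0$ there is
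one level step. Ordinary paths that return to their initial depth without going
below it are thus counted by $C^2=1/(1-2x-x^2C^2)$ at positive depth, and by
$C$ at depth $0$. Splitting according to the minimum depth $\mu$ shows that
ordinary paths from depth $d$ to depth $d'$ are counted by
\begin{equation}\label{e:W}
W_{d,d'}=C\,(xC^2)^{d+d'}+\sum_{\mu=1}^{\min(d,d')}C^2\,(xC^2)^{d+d'-2\mu}.
\end{equation}

Let $F_r$ count the permutations with exactly $r$ instances of $[321]$.
Formulas are known for $r\le4$, and $F_r$ is never rational; see \cite{Wa}. The
following statement was conjectured by Fulmek \cite{Fu}. He records that
Mansour told him of a proof, but we know of no published one.

\begin{theorem}\label{t:fulmek}
For every $r\ge0$ there are $P_r,Q_r\in\mathbb{Z}[x]$ such that
\[ F_r(x)=\frac{P_r(x)+\sqrt{1-4x}\,Q_r(x)}{2x^{2r+1}}. \]
\end{theorem}
\begin{proof}
The \emph{span} of an entry is the interval of integers from its position to
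its value. The span of a middle entry has $|a-b|+1\le ab$ elements. Call the
maximal intervals in the union of these spans \emph{clusters}. The
\emph{profile} of $w$ lists, for each cluster, its initial depth and its
labeled steps. The clusters have total length at most $r$, and their depths are
bounded by \eqref{e:ab}. So only finitely many profiles occur.

All steps outside the clusters are ordinary. Conversely, take a profile that
occurs, and complete it to a path using any ordinary paths with the required
end depths, nonempty between consecutive clusters. The initial depth and steps
of a cluster determine whether an entry leaving during it also joined during
it, and at which step. So the new permutation has the same middle entries
relative to the clusters, with the same spans and the same $a$ and $b$. It has
the given profile and exactly $r$ instances of $[321]$.

Hence $F_r$ is a finite sum of products. Each has a factor $x^\ell$ for every
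cluster of length $\ell$, and a factor $W_{d,d'}$ or $W_{d,d}-1$ for every gap,
including the two outer gaps. Define the \emph{excess} of $x^pC^q$ to be $q-p$.
By \eqref{e:W}, the monomials from a gap have excess at most $d+d'+1$.
Regrouping by clusters, each monomial of a product has excess at most
\[ 1+\sum_{\text{clusters}}(d+d'+1-\ell), \]
where $d$ and $d'$ now denote the initial and final depths of a cluster.

Choose a middle entry in a cluster. Depth changes by at most $1$ at each step,
so \eqref{e:ab} gives $d+d'\le2\max(a,b)+\ell-1$. Thus $d+d'+1-\ell\le2ab$, and
the total excess is at most $2r+1$. It follows that
$x^{2r+1}F_r\in\mathbb{Z}[x,xC]$. Since $(xC)^2=xC-x$ and
$2xC=1-\sqrt{1-4x}$, the theorem follows.
\end{proof}

\begin{example}
For $r=1$ the only profile is a fixed point at depth $1$. Thus
$F_1=xW_{0,1}W_{1,0}=x^3C^6$, which is Noonan's formula \cite{No}.
\end{example}

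We now return to heap patterns. The next theorem shows that a formula of the
shape in Theorem~\ref{t:dj} persists when the forbidden heaps contain braids.

\begin{theorem}\label{t:dichotomy}
Let $r\ge0$, let $H$ be a finite set of permutations, and let $K(x)$ count the
members of $\M_r$ that heap-avoid $H$. Then $K$ is rational if and only if $H$
contains a fully commutative element. If it contains none, there are rational
series $F$, $L$, $L'$ and $M$ with $LL'\ne0$ such that
\begin{equation}\label{e:mobius}
K=F+\frac{LL'}{1-M-x^2C^2}.
\end{equation}
\end{theorem}
\begin{proof}
By Corollary~\ref{c:main}, and since $C^2$ is irrational, it suffices to prove
\eqref{e:mobius} when $H$ has no fully commutative element. Let $\K$ be the set
counted by $K$, let $m$ bound the sizes of the members of $H$, and put
$N=r+m+2$. If $w\in\M_r$ and $d_c=N$, then $A_c\cup B_c$ has no middle entry by
Lemma~\ref{l:examples}(2). Hence $A_c$ and $B_c$ are increasing.

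Consider any $w$ with a column $c$ of depth $N$ for which $A_c$ and $B_c$ are
increasing. Let $w^-$ be formed by the entries with position or value at most
$c$, and $w^+$ by those with position or value greater than $c$. These overlap
in $A_c\cup B_c$. The columns of $w$ up to $c$ keep their depths in $w^-$, and
those from $c$ onward keep their depths in $w^+$. Column $c$ becomes column
$|w^-|-N$ of $w^-$ and column $N$ of $w^+$, and the remaining columns of
$w^\pm$ have depth less than $N$. Conversely, any two permutations with such
columns glue uniquely, by identifying their sets $A$ in order and their sets
$B$ in order.

We claim that $w\in\K$ if and only if $w^-,w^+\in\K$. A larger entry on the
left of a member of $A_c$ would itself lie in $A_c$, and similarly for $B_c$.
So the common entries are not middle entries. Every other entry has all its
inversions within its own half. This proves the claim for $\M_r$.

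The halves are an order ideal and an order filter of $\prec$, so a subset of
either is convex there exactly when it is convex in $w$. By
Lemma~\ref{l:convex}, it remains to show for $w\in\M_r$ that a convex set $Q$
with $|Q|\le m$ containing a middle entry $e$ lies in one half. By symmetry,
suppose that $e$ is not in $w^+$ and that some $f\in Q$ is not in $w^-$. The
entry $e$ is inverted with at most $r+1$ members of $A_c\cup B_c$. The entry
$f$ is a middle entry or is inverted with members of at most one of $A_c$ and
$B_c$, so it is inverted with at most $N$ of them. Hence at least $N-r-1>m$
entries $g$ satisfy $e\prec g\prec f$. This contradicts convexity and proves
the claim.

Let $F$ count the members of $\K$ with all depths less than $N$. Cut every
other member at all its columns of depth $N$. By the claim, the result is an
arbitrary sequence of pieces from $\K$ of the following kinds, where $n$ is the
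size of the piece:
\begin{itemize}
\item a first piece, whose only column of depth $N$ is $n-N$;
\item any number of pieces with exactly two such columns, $N$ and $n-N$;
\item a last piece, whose only such column is $N$.
\end{itemize}
Give these weights $x^{n-N}$, $x^{n-2N}$ and $x^{n-N}$. Let $L$ and $L'$ count
the first and last pieces. Both count $\rho_{N,N}$, so $LL'\ne0$. Let $M$ count
the intermediate pieces with all depths at most $N$.

A column of depth $N$ is the same as a pair of initial segments, one in
position and one in value, each having exactly $N$ entries outside the other.
So the sets counted by $F$, $L$, $L'$ and $M$ are definable. Their depths are at
most $N$, so Lemma~\ref{l:examples}(3) bounds their width, using the order by
value. The four series are rational by Theorem~\ref{t:width}.

The remaining intermediate pieces have depth greater than $N$ strictly between
columns $N$ and $n-N$. Each of their entries lies in at least $N$ inversions:
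this is clear for the first and last $N$ positions, and follows from
\eqref{e:ab} for the others. Such a piece therefore belongs to $\K$ exactly
when it is fully commutative. Between columns $N$ and $n-N$, its path is an up
step, an ordinary excursion and a down step. These pieces contribute $x^2C^2$,
which proves \eqref{e:mobius}.
\end{proof}

\begin{remark}
The case $r=1$ is the maximally clustered class. The freely braided case is
obtained by adding $[4231]$ to $H$. This follows from Lemma~\ref{l:convex},
because a $[4231]$-instance can be made convex by choosing its two central
entries to form a cover in $\prec$.

We have not proved the corresponding converse for 1-line patterns. That is, we
do not know whether a finitely based clustered class containing every fully
commutative permutation can have a rational generating function.
\end{remark}

\section{Sharpness}\label{s:sharp}

Finiteness cannot be omitted from Corollary~\ref{c:main}, since the subclasses
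of $S^{\{[321]\}}$ have uncountably many generating functions \cite{ABRV}. We
now show that the patterns $[3421]$ and $[4312]$ are needed as well. Our
example replaces $[3421]$ by $[52143]$ in the definition of the freely braided
permutations.

The example is a container class in the sense of \cite{AHPSV}. Zinn-Justin
\cite{ZJ} proved that two other such classes are not D-finite by solving
$q$-difference equations, and the map $\phi$ below appears in his work after
rescaling. We find the poles by a spectral argument, using standard facts from
\cite{RS}.

\begin{theorem}\label{t:sharp}
The generating function $G(x)$ of $S^{\{[4231],[4312],[4321],[52143]\}}$ is
meromorphic in $|x|<1/4$ with infinitely many poles. In particular, it is not
D-finite.
\end{theorem}
\begin{proof}
A permutation has at most one inversion exactly when it avoids $[231]$,
$[312]$, $[321]$ and $[2143]$. So $w$ lies in the class exactly when, for each
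entry, the smaller entries on its right have at most one inversion.
Equivalently, every tail in the code of Section~\ref{s:enum} has at most one
inversion.

Write each move $U_i$ as $\lu$, and write $D_i$ as $\lp\ld^i$, where each $\ld$
removes the first entry of the tail. The resulting words have no factor
$\lu\ld$. Put $x=z^2$, and give $\lu$, $\ld$ and $\lp$ the weights $z$, $z$ and
$z^2$. An inversion can be created only by a move $U_1$ on an increasing tail
of some length $i\ge1$, and it disappears at the $i$th subsequent $\ld$. Call
the factor from that $\lu$ to that $\ld$ a \emph{passage}. Every $\lu$ that
does not begin a passage stands for $U_0$.

A passage from height $i$ to height $j$ has the form $\lu\gamma\ld$, where
$\gamma$ has $i-1$ letters $\ld$ and $j-1$ letters $\lu$. The word $\gamma$ is
nonempty, has no factor $\lu\ld$, does not begin with $\ld$ and does not end
with $\lu$. Mark $\ld$ by $a$ and $\lu$ by $b$. All words without $\lu\ld$ are
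counted by $Z=1/((1-za)(1-zb)-z^2)$. Removing their initial $\ld$'s and final
$\lu$'s shows that the words $\gamma$ are counted by $(1-za)(1-zb)Z-1=z^2Z$.
Thus the passage weights $T_{ij}(z)$ satisfy
\begin{equation}\label{e:T}
\sum_{i,j\ge0}T_{ij}(z)\,a^ib^j=\frac{z^4ab}{(1-za)(1-zb)-z^2}.
\end{equation}

A code is a sequence of passages and single letters, from height $0$ to height
$0$, in which a single $\lu$ is never followed by a single $\ld$.
Inclusion--exclusion on these forbidden pairs adds a level step of weight
$-z^2$, which cancels $\lp$. Hence
\[ G(z^2)=\bigl((I-A(z))^{-1}\bigr)_{00},\qquad A(z)=zJ+T(z), \]
where $J$ is the adjacency matrix of the path $0,1,2,\dots$.

Let these matrices act on $\ell^2$. The series $T_{ij}$ have nonnegative
coefficients and sum to $z^4/(1-2z)$. So $T(z)$ is an analytic family of
compact operators for $|z|<1/2$. As $\|J\|=2$, the analytic Fredholm theorem
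shows that $(I-A(z))^{-1}$ is meromorphic in this disk. For $0<z<1/2$, the
operator $A(z)$ is self-adjoint by \eqref{e:T}, and its essential spectrum is
$[-2z,2z]$ by Weyl's theorem.

We first show that, for such $z$, a nonzero $v\in\ell^2$ with $A(z)v=v$ has
$v_0\ne0$. Suppose that $v_0=0$, and put $V(t)=\sum v_it^i$ for $|t|<1$. By
\eqref{e:T},
\[ (t-z-zt^2)\,V(t)=\frac{z^3t^2}{1-zt}\,V(\phi(t)),
\qquad \phi(t)=\frac{z(1-zt)}{1-zt-z^2}. \]
Here $\phi$ has nonnegative Taylor coefficients and $\phi(1)<1$, so the sums
converge absolutely. The number $t_0=zC(z^2)\in(0,1)$ is a root of $t-z-zt^2$
and a fixed point of $\phi$, and $\phi'(t_0)\ne0$. The left side therefore
vanishes at $t_0$ to higher order than the right side, a contradiction. In
particular, the eigenvalue $1$ is simple whenever it occurs.

Next we show that it occurs for infinitely many $z$. By \eqref{e:T}, every row
and column of $T(1/2)$ with positive index has sum $1/4$. Fix $N$, and let $v$
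be the indicator vector of an interval $[p,q]$. Then
$\langle v,(J/2-I)v\rangle=-1$. For fixed $p$, we have
$\langle v,T(1/2)v\rangle\to\infty$ as $q\to\infty$, since the whole matrix has
infinite sum while its first $p$ rows and columns have finite sum. We can
therefore choose $N$ successive nonadjacent intervals whose indicators satisfy
\[ \langle v^{(i)},T(1/2)v^{(i)}\rangle\ge3,\qquad
0\le\langle v^{(i)},T(1/2)v^{(j)}\rangle\le1/N\quad(i\ne j). \]
The second condition holds once each interval starts far enough beyond the
previous ones, because the row sums are finite.

By diagonal dominance, the form of $A(1/2)-I$ is positive definite on the span
of these vectors. The same is then true of $A(z)-I$ for $z<1/2$ close to $1/2$.
So the $N$ largest max--min values of $A(z)$ exceed $1$ there. They are
continuous in $z$ and vanish at $z=0$, so each equals $1$ somewhere in
$(0,1/2)$. At such a point $1$ lies above the essential spectrum and is an
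eigenvalue. By simplicity the $N$ points are distinct, and $N$ was arbitrary.

Let $z_0$ be one of these points. For real $z$ near $z_0$, there is a simple
eigenvalue $\lambda(z)$ tending to $1$, with a continuous unit eigenvector
$v(z)$, while the rest of the spectrum stays away from $1$. Therefore
\[ G(z^2)=\frac{|v_0(z)|^2}{1-\lambda(z)}+O(1)\qquad(z\to z_0). \]
Since $v_0(z_0)\ne0$, this is a pole. A D-finite function has only finitely
many singular points, so $G$ is not D-finite.
\end{proof}

\begin{corollary}
Let $B\subseteq\{[3421],[4231],[4312],[4321]\}$. Every finitely based subclass
of $S^B$ has an algebraic generating function if and only if $B$ contains both
$[3421]$ and $[4312]$.
\end{corollary}
\begin{proof}
If $B$ contains both, apply Corollary~\ref{c:main}. If $[3421]\notin B$, then
$S^B$ contains the class of Theorem~\ref{t:sharp}. If $[4312]\notin B$, then it
contains the class of inverses of those permutations.
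\end{proof}

\end{document}
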